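\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{{\bf Example}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\scs}{\operatorname{sc}_7}

\begin{document}

\title[Self-conjugate $7$-cores and class numbers]{On self-conjugate $7$-core partitions and class numbers via a constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bringmann, Kane, and Males that expresses the number of self-conjugate $7$-core partitions of any positive integer in terms of Hurwitz class numbers. The class numbers come from the constant term of a single product of two theta quotients. The proof quotes only the Jacobi triple product and the reduction of binary quadratic forms. In particular, Gauss's three-square formula is proved along the way.
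\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $\Lambda=(\lambda_1,\lambda_2,\dots)$ be a \emph{partition} of $n$, so that $\lambda_1\geq\lambda_2\geq\dots\geq 0$ are integers with sum $n$. Its \emph{Ferrers--Young diagram} consists of the cells $(j,k)$ with $1\leq k\leq\lambda_j$. Writing $\lambda_k'$ for the length of column $k$, one attaches to each cell the \emph{hook length}
\[
h(j,k):=\lambda_j+\lambda_k'-j-k+1.
\]
We call $\Lambda$ a \emph{$t$-core} if $t$ divides none of its hook lengths, and \emph{self-conjugate} if $\lambda_j=\lambda_j'$ for all $j$. The number of partitions of $n$ with both properties is denoted by $\operatorname{sc}_t(n)$.

\begin{example}
The only self-conjugate partition of $3$ is $(2,1)$. Its hook lengths are $3,1,1$, and so $\scs(3)=1$.
\end{example}

For $D>0$, the \emph{Hurwitz class number} $H(D)$ is the number of $\SL_2(\Z)$-classes of positive definite integral binary quadratic forms $[A,B,C]$ of discriminant $-D$, where the classes of $[A,0,A]$ and $[A,A,A]$ have weights $\frac12$ and $\frac13$. Thus $H(D)=0$ unless $D$ is an integer congruent to $0$ or $3$ modulo $4$. Ono and Sze \cite{OS} showed that $n$ has $\frac12H(32n+20)$ partitions that are $4$-cores when $8n+5$ is squarefree. Ono and Raji \cite{OR} then found class number formulas for $\scs(n)$ with $n\not\equiv-2\pmod 7$ odd. Bringmann, Kane, and Males removed the restrictions on $n$, and the aim of this paper is a simpler proof of their theorem.

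\begin{theorem}[Theorem 1.3 of \cite{BKM}]\label{thm:main}
If $n\in\N$, then
\[
\scs(n)=\frac14\left(H(28n+56)-H\left(\frac{4n+8}{7}\right)-2H(7n+14)+2H\left(\frac{n+2}{7}\right)\right).
\]
\end{theorem}

We also recover their formula involving one class number. Let $H_7(D):=H(D)-H(\frac{D}{49})$, which is the weighted number of classes of forms not divisible by $7$.

\begin{corollary}[Corollary 1.4 of \cite{BKM}]\label{cor:single}
Let $n\in\N$ and write $7n+14=4^\ell m$ with $4\nmid m$. Then
\[
\scs(n)=\begin{cases}
\frac14H_7(4m)&\text{if }m\equiv1,2\pmod 4,\\
\frac12H_7(m)&\text{if }m\equiv3\pmod 8,\\
0&\text{if }m\equiv7\pmod 8.
\end{cases}
\]
\end{corollary}

In \cite{BKM}, the two sides of Theorem \ref{thm:main} are shown to be coefficients of modular forms of weight $\frac32$, which are then compared using the valence formula and a computer. A second route is implicit in \cite[Corollary 4.8]{BKM} (see also \cite{MT}). It relates $\scs(n)$ to the number $r_3(m)$ of vectors $\bm x\in\Z^3$ with $|\bm x|^2=m$, and so moves the difficulty into Gauss's formula
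\begin{equation}\label{eqn:Gauss}
r_3(m)=12H(4m)-24H(m)\qquad(m\in\N).
\end{equation}
The shortest proof of Gauss's formula that we know is O'Sullivan's \cite[Section 5.2]{OSu}, which simplifies one of Mortenson \cite{Mor}. Both rest on the identity
\begin{equation}\label{eqn:cube}
\sum_{m\geq0}r_3(m)(-q)^m=1-6\sum_{a,b\geq1}(-1)^{a+b}q^{ab}-4\sum_{a,b,c\geq1}(-1)^{a+b+c}q^{ab+bc+ca}
\end{equation}
of Andrews \cite[(5.16)]{And}, Krammer \cite{Kra}, and Crandall \cite{Cra}. O'Sullivan quotes this identity. Mortenson obtains it as a limit of a three-variable identity for Appell--Lerch sums, whose proof is the subject of a separate paper.

We take the second route and prove every step. The main simplification is that \eqref{eqn:cube} is the constant term in $z$ of $2F(z,z)F(-1,-z)$, where $F$ is Kronecker's theta quotient. In this product all denominators involving $z$ cancel, and a single theta function remains. One parity observation then turns \eqref{eqn:cube} into \eqref{eqn:Gauss} for all $m$ at once. The resulting proof of Theorem \ref{thm:main} needs no modular forms, genus theory, Appell--Lerch sums, or machine computation, and it has no cases depending on $n$. It quotes two textbook facts, the Jacobi triple product and the reduction of binary forms, which are stated where they are used.

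\begin{remark}
Several ingredients are due to others. Lemma \ref{lem:cores} is the parametrisation of Garvan, Kim, and Stanton \cite[(7.4)]{GKS} after completing the square, as in \cite{MT}, and Lemma \ref{lem:48} is \cite[Lemma 2.1 (1)]{BKM}. Lemma \ref{lem:Kronecker} is Kronecker's identity (see \cite[pp.~70--71]{Weil}), with a standard proof. The idea of producing class numbers by multiplying two Fourier expansions of theta quotients goes back to Hermite (see \cite[Chapter VI]{Dic}), although we have not seen \eqref{eqn:cube} derived from the product above. The correspondence between triples and reduced forms in Section \ref{sec:forms} is that of Mordell \cite{Mordell} and Mortenson \cite{Mor}. The signs in \eqref{eqn:cube} are analysed in \cite{Mor,OSu} according to the residue class of $m$.
\end{remark}

Bringmann, Kane, and Males also attach binary quadratic forms to individual cores \cite[Theorem 1.7]{BKM}. That statement needs an adjustment, at least in the arXiv version: for $n=3$ it gives a class two preimages, whereas $\scs(3)=1$. For completeness we prove a corrected version, which plays no role in the proof of Theorem \ref{thm:main}. For nonzero $\bm y\in\Z^3$, let $L_{\bm y}$ be the lattice $\Z^3\cap\bm y^\perp$, oriented by the normal vector $\bm y$. It determines an $\SL_2(\Z)$-class of binary quadratic forms. Two positive definite lattices lie in the same \emph{genus} if they are isometric over $\Z_p$ for every prime $p$.

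\begin{proposition}\label{prop:genus}
Let $n,d\in\N$. Among the vectors attached to the self-conjugate $7$-cores of $n$ by Lemma \ref{lem:cores}, let $X$ be the set of those whose entries have greatest common divisor $d$. Suppose that $X\neq\emptyset$, and let $r$ be the number of odd primes dividing $m:=(7n+14)/d^2$. Then the $2|X|$ lattices $L_{\pm\bm x}$ with $\bm x\in X$ run through one non-principal genus of $7$-primitive forms of discriminant $-4m$, and each class in this genus occurs $2^{r-1}$ times.
\end{proposition}

Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:single}. Proposition \ref{prop:genus} is proved in Section \ref{sec:genus}.

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:single}}\label{sec:main}

\subsection{From cores to sums of three squares}
We begin by encoding a self-conjugate $7$-core by three integers.

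\begin{lemma}\label{lem:cores}
The self-conjugate $7$-cores of $n$ are in bijection with the vectors $\bm x\in\Z^3$ satisfying $|\bm x|^2=7n+14$ and $\bm x\equiv(1,2,3)\pmod 7$.
\end{lemma}

\begin{proof}
Draw the diagram of a partition $\Lambda$ with unit boxes and extend its rim along the two axes. Label the steps of this path, from bottom left to top right, by consecutive odd integers, so that the step ending row $j$ has label $u_j:=2(\lambda_j-j)+1$ and the step ending column $k$ has label $v_k:=-2(\lambda'_k-k)-1$. The $v_k$ are thus the odd integers outside $S:=\{u_1,u_2,\dots\}$. We have $u_j>v_k$ exactly when $(j,k)$ is a cell, and then $u_j-v_k=2h(j,k)$. Hence $\Lambda$ is a $7$-core if and only if $S-14\subseteq S$.

If $\Lambda$ is self-conjugate, then $v_j=-u_j$. So $S$ contains exactly one of $\pm u$ for every odd $u$, and its positive elements are the diagonal hook lengths, whose sum is the size of $\Lambda$. By nesting symmetric hooks, every finite set of positive odd integers arises from exactly one self-conjugate partition. Self-conjugate partitions therefore correspond to the sets $S$ of odd integers that are bounded above and contain exactly one of each pair $\pm u$.

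The two conditions together say that
\[
S=\bigcup_{i=-3}^{3}\{2x_i-7,\ 2x_i-21,\ 2x_i-35,\dots\}
\]
for unique integers $x_i\equiv i\pmod 7$ with $x_{-i}=-x_i$. Thus $x_0=0$, and $(x_1,x_2,x_3)\equiv(1,2,3)\pmod 7$ is arbitrary. Let $i\in\{1,2,3\}$ and write $x_i=7k+i$. The indices $\pm i$ contribute the positive elements $7(2j-1)+2i\operatorname{sgn}(k)$ with $1\leq j\leq|k|$, whose sum is $7k^2+2ik=\frac17(x_i^2-i^2)$. So $\Lambda$ has size $\frac17(x_1^2+x_2^2+x_3^2-14)$.
\end{proof}

Symmetry now removes the congruence condition. We set $r_3(m):=0$ if $m\notin\Z$.

\begin{lemma}\label{lem:48}
For $n\in\N$ we have $48\scs(n)=r_3(7n+14)-r_3\left(\frac{n+2}{7}\right)$.
\end{lemma}

\begin{proof}
The right-hand side counts the $\bm x\in\Z^3\setminus7\Z^3$ with $|\bm x|^2=7n+14$. The squares of $0,\pm1,\pm2,\pm3$ are $0,1,4,2$ modulo $7$, and the only sums of three of these that are divisible by $7$ are $0+0+0$ and $1+4+2$. So for each such $\bm x$, exactly one of the $48$ signed permutations of the coordinates makes it congruent to $(1,2,3)$. Now apply Lemma \ref{lem:cores}.
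\end{proof}

\subsection{A constant term}
Fix $0<q<1$, and write
\[
(x;q)_\infty:=\prod_{j\geq0}\left(1-xq^j\right),\qquad [x]:=(x;q)_\infty(q/x;q)_\infty,\qquad F(x,y):=\frac{(q;q)_\infty^2[xy]}{[x][y]}.
\]
The Jacobi triple product \cite[Theorem 2.8]{AndBook} states that, for $z\neq0$,
\begin{equation}\label{eqn:JTP}
\vartheta(z):=\sum_{k\in\Z}(-1)^kq^{k^2}z^{2k}=\left(q^2;q^2\right)_\infty\left(qz^2;q^2\right)_\infty\left(q/z^2;q^2\right)_\infty.
\end{equation}
We need the series expansion of $F$.

\begin{lemma}\label{lem:Kronecker}
If $q<|x|,|y|<q^{-1}$ and $x,y\neq1$, then
\[
F(x,y)=\frac{1-xy}{(1-x)(1-y)}+\sum_{a,b\geq1}q^{ab}\left(x^ay^b-x^{-a}y^{-b}\right).
\]
\end{lemma}

\begin{proof}
The series converges absolutely and locally uniformly, since $ab\geq a+b-1$. Fix $y$. The only pole of $F(x,y)$ in $q<|x|<q^{-1}$ is $x=1$, where $(1-x)F(x,y)\to1$. So in this annulus
\[
F(x,y)=\frac1{1-x}+\sum_{a\in\Z}\gamma_ax^a.
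\]
From $[qx]=-x^{-1}[x]$ we get $F(x,y)=yF(qx,y)$. Comparing Laurent coefficients in $1<|x|<q^{-1}$ gives $\gamma_a=yq^a(\gamma_a+1)$ for $a\geq0$ and $\gamma_a-1=yq^a\gamma_a$ for $a<0$. Hence $\gamma_0=\frac{y}{1-y}$ and, for $a\geq1$,
\[
\gamma_a=\sum_{b\geq1}q^{ab}y^b,\qquad\gamma_{-a}=-\sum_{b\geq1}q^{ab}y^{-b}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eqn:cube}]
We compute the constant term of $2F(z,z)F(-1,-z)$ in $q<|z|<1$ in two ways.

First we use the products. The factors of $[z^2]$ with an even power of $q$ make up $[z][-z]$, and by \eqref{eqn:JTP} the others make up $\vartheta(z)/(q^2;q^2)_\infty$. Moreover $[-1]=2(-q;q)_\infty^2$ and $(q^2;q^2)_\infty=(q;q)_\infty(-q;q)_\infty$, and \eqref{eqn:JTP} gives $\vartheta(1)=(q;q)_\infty/(-q;q)_\infty$. Therefore
\[
2F(z,z)F(-1,-z)=\frac{(q;q)_\infty^4}{(-q;q)_\infty^2}\cdot\frac{[z^2]}{[z][-z]}=\vartheta(1)^3\,\vartheta(z).
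\]
The constant term is $\vartheta(1)^3$, which is the left-hand side of \eqref{eqn:cube}.

Next we use the series. With $s_j:=z^j-z^{-j}$, Lemma \ref{lem:Kronecker} shows that the same function equals
\[
\left(\frac{1+z}{1-z}+\sum_{a,b\geq1}q^{ab}s_{a+b}\right)\left(\frac{1-z}{1+z}+2\sum_{c,d\geq1}(-1)^{c+d}q^{cd}s_d\right).
\]
Let $j,k\geq1$. The constant term of $\frac{1+z}{1-z}s_j=-(1+z)(z^{-j}+\dots+z^{j-1})$ is $-2$. Replacing $z$ by $-z$, that of $\frac{1-z}{1+z}s_j$ is $-2(-1)^j$. That of $s_js_k$ is $-2$ if $j=k$ and $0$ otherwise. Multiplying out, we obtain the constant term
\[
1-2\sum_{a,b\geq1}(-1)^{a+b}q^{ab}-4\sum_{c,d\geq1}(-1)^{c+d}q^{cd}-4\sum_{a,b,c\geq1}(-1)^{a+b+c}q^{ab+c(a+b)},
\]
which is the right-hand side of \eqref{eqn:cube}.
\end{proof}

\subsection{From triples to class numbers}\label{sec:forms}
By reduction theory \cite[Section 5.3]{Coh}, each class of positive definite forms contains exactly one \emph{reduced} form. This is a form $[A,B,C]$ with $|B|\leq A\leq C$, and with $B\geq0$ if $|B|=A$ or $A=C$.

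\begin{proof}[Proof of \eqref{eqn:Gauss}]
Consider the triples of integers $a,b,c\geq0$ with $ab+bc+ca=m$. At most one entry vanishes. Give a triple weight $\frac12$ if one does, and weight $1$ otherwise. By \eqref{eqn:cube}, $\frac14r_3(m)$ is the weighted sum over these triples of
\[
(-1)^{m+a+b+c+1}=(-1)^{(a+1)(b+1)(c+1)-abc}.
\]
This sign is $-1$ exactly when $a\equiv b\equiv c\pmod 2$. Hence $r_3(m)=4T-8T'$, where $T$ is the total weight of all triples and $T'$ is the total weight of those whose entries have equal parity.

The map
\[
(a,b,c)\mapsto[A,B,C]:=[a+b,\,2a,\,a+c]
\]
is a bijection from the triples with $0\leq a\leq b\leq c$ to the forms of discriminant $-4m$ with $0\leq B\leq A\leq C$, and equalities in the two chains correspond. We compare the total weight of the rearrangements of $(a,b,c)$ with the contribution to $H(4m)$ of the reduced forms among $[A,\pm B,C]$.
\[
\renewcommand{\arraystretch}{1.2}
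\begin{array}{ccc}
\text{Shape of }0\leq a\leq b\leq c&\text{Weight of triples}&\text{Weight of forms}\\ \hline
\text{no equality}&6&2\\
\text{exactly one equality}&3&1\\
0=a<b=c&\frac32&\frac12\\
0<a=b=c&1&\frac13
\end{array}
\]
Thus $T=3H(4m)$. Finally, $a\equiv b\equiv c\pmod 2$ if and only if $[A,B,C]$ is twice an integral form, which then has discriminant $-m$. Doubling a form changes neither its weight nor whether it is reduced, so $T'=3H(m)$.
\end{proof}

\subsection{Proofs of the formulas for $\scs(n)$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Insert \eqref{eqn:Gauss} into Lemma \ref{lem:48} with $m=7n+14$ and with $m=\frac{n+2}7$. If $7\nmid n+2$, then \eqref{eqn:Gauss} still holds for the second value, because all three of its terms vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
If $4$ divides a sum of three squares, then all three squares are even. So Lemma \ref{lem:48} and \eqref{eqn:Gauss} give
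\[
48\scs(n)=r_3(m)-r_3\left(\frac m{49}\right)=12H_7(4m)-24H_7(m).
\]
Note that $49\equiv1\pmod 8$. If $m\equiv1,2\pmod4$, then $H_7(m)=0$. If $m\equiv7\pmod8$, then both values of $r_3$ vanish. If $m\equiv3\pmod8$, then we use the classical relation $H(4N)=4H(N)$ for $N\equiv3\pmod8$ (see \cite[Section 2]{Mor}).
\end{proof}

\begin{example}
Let $n=3$. The core $(2,1)$ corresponds to the vector $(1,-5,3)$ of norm $35$. The sorted triples for $m=35$ are $(0,1,35)$, $(0,5,7)$, $(1,2,11)$, $(1,3,8)$, $(1,1,17)$, and $(1,5,5)$, and only the last two have entries of equal parity. Thus $T=24$ and $T'=6$, so that $H(140)=8$, $H(35)=2$, and $r_3(35)=48$. Theorem \ref{thm:main} reads $\scs(3)=\frac14(8-2\cdot 2)=1$.
\end{example}

\section{Proof of Proposition \ref{prop:genus}}\label{sec:genus}

The correspondence in this section is Gauss's \cite[Articles 278--291]{Gauss}, and we treat it by the standard method of gluing lattices \cite[Chapter 4]{CS}. We use two further standard facts \cite[Chapters 15 and 16]{CS}: every positive definite integral lattice of rank $3$ and determinant $1$ is isometric to $\Z^3$, and for odd $p$ a unimodular $\Z_p$-lattice is determined by its rank and determinant.

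\begin{proof}[Proof of Proposition \ref{prop:genus}]
Since $X\neq\emptyset$, we have $7\nmid d$, $7\mid m$, and $4\nmid m$. By the proof of Lemma \ref{lem:48}, the vectors $\pm\bm x/d$ with $\bm x\in X$ represent each $\operatorname{SO}_3(\Z)$-orbit of primitive vectors of norm $m$ exactly once.

Let $\bm y$ be such a primitive vector and put $L:=L_{\bm y}$. Choose $\bm w\in\Z^3$ with $\bm w\cdot\bm y=1$ and set $\bm g:=\bm w-\bm y/m$. Then $\Z^3=L\oplus\Z\bm w$, so $L$ has determinant $m$. Also $\bm g$ gives a well-defined element of $L^*/L$, where $L^*$ is the dual lattice, and
\begin{equation}\label{eqn:glue}
|\bm g|^2\equiv-\frac1m\pmod 1.
\end{equation}
Conversely, let $L$ be an oriented positive definite integral binary lattice of determinant $m$, and let $\bm g\in L^*/L$ satisfy \eqref{eqn:glue}. Then $\bm g$ has order $m$, and so it generates $L^*/L$. Adjoin a vector $\bm y$ of norm $m$ orthogonal to $L$. The lattice $L\oplus\Z(\bm g+\bm y/m)$ is integral of determinant $1$, hence isometric to $\Z^3$, and it contains $\bm y$ as a primitive vector. The orbits above therefore correspond to the oriented isometry classes of pairs $(L,\bm g)$.

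If $\bm g$ is one solution of \eqref{eqn:glue}, then the solutions are the $2^r$ elements $k\bm g$ with $k^2\equiv1\pmod m$. The only rotations of $L$ are $\pm1$, because a square or hexagonal lattice with $L^*/L$ cyclic has determinant $1$ or $3$. So each class that occurs does so $2^{r-1}$ times. The solvability of \eqref{eqn:glue} is a local condition, and hence these classes form a union of genera.

It remains to see that $L_{\bm y}\otimes\Z_p$ does not depend on $\bm y$. For odd $p$ we claim that it is the diagonal lattice $\langle-1,-m\rangle$. If $p\nmid m$, this follows from the determinant. If $p\mid m$, then $\bm e:=m\bm g\in L$ satisfies $|\bm e|^2\equiv-m\pmod{m^2}$ and $\bm e\cdot L\subseteq m\Z$. So $\bm e$ spans an orthogonal summand $\langle-m\rangle$, and the determinant gives the complement. For $p=2$, note that $\Z_2^3$ is the set of vectors in $\Q_2^3$ with norm in $\Z_2$, since no primitive vector has norm divisible by $4$. It is therefore preserved by the reflection that exchanges two given vectors of norm $m$, and so their orthogonal lattices are isometric over $\Z_2$.

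Finally, $\langle-1,-m\rangle$ represents $-1$ but not $1$ modulo $7$. Hence the genus is $7$-primitive and non-principal.
\end{proof}

\end{document}
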